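\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\allowdisplaybreaks

\begin{document}

\title[Convexity of relative entropy]{Exchangeability, infinite divisibility and convexity of relative entropy in the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound, with optimal constant, for the mutual information between two nonnegative exchangeable random variables given the total sum. We use it to answer a question of Yu (2009) on complete monotonicity in the entropic central limit theorem for the class of infinitely divisible laws with jumps of one sign: the relative entropy is always convex in the number of summands, while the inequality of the next order can fail. We also prove convexity in the law of thin numbers for all compound Poisson laws.
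\end{abstract}

\maketitle

\section{Introduction}
For a real random variable $Y$ with finite positive variance, let
\[
D(Y)=\tfrac12\log(2\pi e\Var Y)-h(Y)\in[0,\infty]
\]
be its relative entropy with respect to the Gaussian law of the same mean and variance. Here $h$ is the differential entropy, equal to $-\infty$ if $Y$ has no density. Let $S_n$ be a sum of $n$ independent copies of $Y$. Barron \cite{Ba} showed that $D(S_n)\to0$ as soon as one term is finite, and Artstein, Ball, Barthe and Naor \cite{ABBN} showed that
\[
D(S_{n+1})\leq D(S_n);
\]
see \cite{Co,MB} for other proofs and extensions.

This paper is about second differences. The submodularity inequality of Kaimanovich and Vershik \cite{KV} and Madiman \cite{Ma} says that $h(S_n)$ is concave in $n$. Convexity of $D(S_n)$ is the stronger assertion that $h(S_n)-\frac12\log n$ is concave, so that the loss in submodularity is never smaller than it is for Gaussian summands.

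The question goes back to Yu \cite{Yu1,Yu2}, who found that $D(S_n)$ is completely monotone for gamma and inverse Gaussian summands and asked how far this extends. Both laws are infinitely divisible with positive jumps. We determine exactly how many of the inequalities defining complete monotonicity hold throughout that class, and we treat the analogous convexity problem for Poisson limits. Everything rests on an inequality that requires no independence, which we state first.

\subsection{Main result}
Let $m\geq2$ and let $X_1,\dots,X_m$ be nonnegative random variables that are exchangeable, that is, whose joint law is invariant under permutations. Assume that $S=X_1+\dots+X_m>0$ almost surely, and put
\[
Q=\E\big[X_1^2+\dots+X_m^2\,\big|\,S\big],\qquad R=\frac{m-S^2/Q}{m-1}.
\]
Since $S^2/m\leq Q\leq S^2$, we have $0\leq R\leq1$, and $R$ is close to $1$ when the sum is carried by a small fraction of its terms. We write $I$ for mutual information and
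\[
\p(u)=1-u+\tfrac12u^2-e^{-u},
\]
a function that is positive and increasing for $u>0$.

\begin{theorem}\label{thm:main}
Let $X_1'$ be a conditionally independent copy of $X_1$ given $S$. Then
\begin{equation}\label{ineq:main}
I(X_1;X_2\,|\,S)\geq\frac{\E R^2}{2m^2}+\E\,\p\bigg(\frac{R\,X_1X_1'}{Q}\bigg).
\end{equation}
\end{theorem}

In the proof we fix the total, use exchangeability, and apply a convex function to a product of two nonnegative terms. This device was proposed for moments of averages by Lamkin and Tkocz \cite{LT} and carried out in that setting by Ouimet \cite{Ou} and by Gon\c{c}alves, Madrid and Ramos \cite{GMR}. Here the products to be compared are $X_1X_2$ and $X_1X_1'$.

As an example, let $(X_1,\dots,X_m)$ be the indicator of a uniformly random subset of size $k\geq2$. As $m\to\infty$, the two sides of \eqref{ineq:main}, multiplied by $m^2$, tend to
\[
k+k(k-1)\log(1-1/k)\qquad\text{and}\qquad\tfrac12+k^2\p(1/k).
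\]
Both equal $\frac12+\frac1{6k}+O(k^{-2})$, so the constant $\frac12$ cannot be increased.

\subsection{Applications}
An infinitely divisible law, or the corresponding L\'evy process, will be called \emph{one-sided} if its L\'evy measure is concentrated on $(0,\infty)$ or on $(-\infty,0)$. A Gaussian component is allowed. Every infinitely divisible law on $[0,\infty)$ is one-sided. This covers the gamma, inverse Gaussian and lognormal laws and all log-convex densities on $(0,\infty)$; see \cite{SH}. Applied to the increments of a process, Theorem \ref{thm:main} leads to the next result.

\begin{theorem}\label{thm:levy}
Let $(X_t)_{t\geq0}$ be a one-sided L\'evy process with $0<\Var X_1<\infty$. Then $t\mapsto D(X_t)$ is a convex function from $(0,\infty)$ to $[0,\infty]$. Unless $X_1$ is Gaussian, it is strictly convex on the interval where it is finite.
\end{theorem}

Write $D_n=D(S_n)$ and $\Delta D_n=D_{n+1}-D_n$. The sequence $(D_n)$ is completely monotone if
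\begin{equation}\label{ineq:cm}
(-1)^k\Delta^kD_n\geq0
\end{equation}
for all $k\geq0$ and $n\geq1$.

\begin{problem}[Yu \cite{Yu1}]\label{prob:Yu}
How generally is the sequence $(D_n)_{n\geq1}$ completely monotone?
\end{problem}

The case $k=1$ of \eqref{ineq:cm} is the theorem of \cite{ABBN}. Yu obtained all $k$ for his two families from explicit formulas for their entropies. Under moment assumptions, the expansion of Bobkov, Chistyakov and G\"otze \cite{BCG} describes $D_n$ for large $n$, but it says nothing about a given $n$. We are not aware of an earlier proof of the case $k=2$, for all $n$, for a nonparametric class of laws. In the one-sided class, $k=2$ turns out to be the exact extent of the phenomenon.

\begin{theorem}\label{thm:Yu}
Consider one-sided infinitely divisible laws with finite variance and $D_1<\infty$.
\begin{enumerate}
\item[(i)] Every such law satisfies
\[
2D_n\leq D_{n-1}+D_{n+1},\qquad n\geq2.
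\]
If equality holds for one $n$, the law is Gaussian.
\item[(ii)] For every $N$ there is such a law, supported on $[0,\infty)$ and with all moments finite, for which \eqref{ineq:cm} with $k=3$ fails for every $n\leq N$.
\end{enumerate}
\end{theorem}

We do not know whether (i) holds for arbitrary laws, or even for infinitely divisible laws with jumps of both signs. Our proof uses the sign condition in an essential way.

There is a parallel theory for Poisson limits. Let $f$ be a law on $\{0,1,2,\dots\}$ with mean $\lambda\in(0,\infty)$. Its thinning $T_\al f$ is the law obtained by keeping each unit independently with probability $\al$. The law of thin numbers of Harremo\"es, Johnson and Kontoyiannis \cite{HJK} states that $T_{1/n}(f^{*n})$ converges to the Poisson law $\mathrm{Po}(\lambda)$. Yu \cite{Yu2} proved that the relative entropy decreases along this sequence, and conjectured complete monotonicity in the binomial and negative binomial cases. In the latter case $f$ is geometric, hence compound Poisson.

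\begin{theorem}\label{thm:thin}
Let $f$ be a compound Poisson law on $\{0,1,2,\dots\}$ with mean $\lambda\in(0,\infty)$. Then the relative entropy
\[
d(t)=D\big(T_{1/t}(f^{*t})\,\big\|\,\mathrm{Po}(\lambda)\big)
\]
is a convex function from $[1,\infty)$ to $[0,\infty]$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}
For finite measures $a\ll b$ with total masses $|a|$ and $|b|$, let
\[
\K(a\|b)=\int\log\frac{da}{db}\,da-|a|+|b|\geq0,
\]
and let $\K(a\|b)=\infty$ if $a\not\ll b$. For probability measures this is the relative entropy. Integrating $x\log x-x\geq x\psi-e^\psi$ against $b$, with $x=da/db$, gives a form of the Donsker--Varadhan inequality: for bounded measurable $\psi$,
\begin{equation}\label{ineq:DV}
\K(a\|b)\geq\int\psi\,da+\int(1-e^{\psi})\,db.
\end{equation}

\begin{proof}
We condition on $S=s$. For almost every $s$ the conditional law is exchangeable, so it is enough to treat the case in which $S=s$ is constant and then integrate. Now $Q$ and $R$ are constants and $0\leq X_i\leq s$. Exchangeability gives
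\[
\E X_1=\frac sm,\qquad\E X_1^2=\frac Qm,\qquad\E X_1X_2=\frac{s^2-Q}{m(m-1)}.
\]
Since $X_1'$ is an independent copy of $X_1$, it follows that
\[
\E X_1X_1'-\E X_1X_2=\frac{mQ-s^2}{m^2(m-1)}=\frac{RQ}{m^2}
\qquad\text{and}\qquad
\E(X_1X_1')^2=\frac{Q^2}{m^2}.
\]
The mutual information $I(X_1;X_2)$ is the relative entropy of the law of $(X_1,X_2)$ with respect to the law of $(X_1,X_1')$. Apply \eqref{ineq:DV} with $\psi(x,y)=-\theta xy$, and use $1-e^{-u}=u-\frac12u^2+\p(u)$. This yields
\begin{align*}
I(X_1;X_2)&\geq-\theta\,\E X_1X_2+\E\big(1-e^{-\theta X_1X_1'}\big)\\
&=\frac{\theta RQ}{m^2}-\frac{\theta^2Q^2}{2m^2}+\E\,\p(\theta X_1X_1').
\end{align*}
The choice $\theta=R/Q$ gives \eqref{ineq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:levy}}
\begin{proof}
Throughout, $(G_t)$ is a standard gamma process independent of everything else. Thus $G_t$ has density $x^{t-1}e^{-x}/\Gamma(t)$, variance $t$ and finite entropy. Given $a,\beta>0$, put
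\[
\omega(t)=1-e^{-\beta t},\qquad c(t)=\frac{\omega(t)^2}{4t^2}\,\p\bigg(\frac{a^2\omega(t)}{2t}\bigg)>0,
\]
and fix a function $C$ on $(0,\infty)$ with $C''=c$.

\smallskip

\noindent{\bf Subordinators.} Let $(Y_t)$ be a subordinator without drift, so that $Y_t$ is the sum of its jumps up to time $t$. Assume that $\Var Y_1=1$, that $Y$ has a positive multiple of $G$ as an independent summand, and that its L\'evy measure gives mass at least $\beta$ to $[a,\infty)$. We claim that $D(Y_t)-C(t)$ is convex.

The function $H(t)=h(Y_t)$ is nondecreasing. It is finite, because of the gamma summand and the finite variance. Let $0<2\ep<t$, and let $\xi_1,\xi_2$ be the increments of $Y$ over $[0,\ep]$ and $[\ep,2\ep]$. By independence,
\[
I(\xi_1;Y_t)=H(t)-H(t-\ep),\qquad I(\xi_1;Y_t,\xi_2)=H(t-\ep)-H(t-2\ep).
\]
As in \cite{KV,Ma}, the chain rule then gives
\begin{equation}\label{id:second}
I(\xi_1;\xi_2\,|\,Y_t)=2H(t-\ep)-H(t)-H(t-2\ep).
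\end{equation}
So $H$ is midpoint concave and monotone, hence concave. It therefore has a second order Taylor expansion at almost every $t$. Fix such a $t$.

Let $\xi_1,\dots,\xi_m$ be the increments over the $m$ equal parts of $[0,t]$. They are nonnegative and exchangeable, and their sum is $S=Y_t>0$. Denote the quantities in Theorem \ref{thm:main} by $Q_m$ and $R_m$. Let $V>0$ be the sum of the squares of the jumps in $[0,t]$, and let $Q_\infty=\E[V|S]>0$. As the jumps are positive, $\sum_i\xi_i^2\geq V$, and so $Q_m\geq Q_\infty$. Moreover,
\[
\E Q_\infty=\Var Y_t=t,\qquad \E Q_m=t+(\E Y_t)^2/m.
\]
Hence $Q_m\to Q_\infty$ in $L^1$. Also $R_m\to1$ almost surely, because $1\leq S^2/Q_m\leq S^2/Q_\infty$.

Let $P$ be the conditional probability, given $S$, that a jump of size at least $a$ occurs in $[0,t]$. Then $\E P\geq\omega(t)$ and $m\,\pr(\xi_1\geq a\,|\,S)\geq P$. Since $\p$ is nonnegative and increasing on $[0,\infty)$, Theorem \ref{thm:main} gives
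\[
m^2I(\xi_1;\xi_2\,|\,S)\geq\tfrac12\E R_m^2+\E\big[P^2\p(a^2R_m/Q_m)\big].
\]
By \eqref{id:second} with $\ep=t/m$, the left side tends to $-t^2H''(t)$. Fatou's lemma, along a subsequence on which $Q_m$ converges almost surely, yields
\[
-t^2H''(t)\geq\tfrac12+\E\big[P^2\p(a^2/Q_\infty)\big].
\]
Take $b=2t/\omega(t)$. By Markov's inequality $\pr(Q_\infty>b)\leq\omega(t)/2$, whence
\[
\E\big[P^2\p(a^2/Q_\infty)\big]\geq\p(a^2/b)\big(\E[P\,\mathbf 1_{Q_\infty\leq b}]\big)^2\geq\p(a^2/b)\,\frac{\omega(t)^2}4=t^2c(t).
\]
Thus $-H''(t)\geq1/(2t^2)+c(t)$ almost everywhere. The same inequality holds in the sense of distributions, because the singular part of the measure $-H''$ is nonnegative. Since $D(Y_t)=\frac12\log(2\pi et)-H(t)$, the claim follows.

\smallskip

\noindent{\bf The general case.} The functional $D$ is affine invariant. We may therefore assume that
\[
\log\E e^{iuX_t}=t\bigg(-\frac{\sigma^2u^2}2+\int_{(0,\infty)}(e^{iuz}-1-iuz)\,\nu(dz)\bigg),\qquad\sigma^2+\int z^2\,\nu(dz)=1.
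\]
If $\nu=0$ then $D(X_t)=0$. Otherwise choose $a>0$ with $\beta:=\nu([2a,\infty))>0$. For $0<\eta<a$, let $Z^\eta$ be the compound Poisson process with L\'evy measure
\[
\nu|_{(\eta,\infty)}+\frac1{\eta^2}\bigg(\sigma^2+\int_{(0,\eta]}z^2\,\nu(dz)\bigg)\delta_\eta .
\]
Then $\Var Z^\eta_t=t$. The characteristic exponents of $Z_t^\eta-\E Z_t^\eta$ and $X_t$ differ by at most $t\eta|u|^3/3$, so $Z^\eta_t-\E Z_t^\eta\to X_t$ in law as $\eta\to0$. For $0<\tau\leq3/4$, the process
\[
\sqrt{1-\tau}\,Z^\eta_t+\sqrt\tau\,G_t
\]
satisfies the hypotheses of the first step, with the same $a$ and $\beta$.

We let $\eta\to0$ and then $\tau\to0$, with $t$ fixed. Relative entropy is jointly lower semicontinuous under weak convergence \cite{Po}. Consequently $h$ is upper semicontinuous along centered variables of fixed variance, and mutual information is lower semicontinuous. For $U$ independent of $G_t$ and of finite variance we have
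\[
h(U+\sqrt\tau\,G_t)=h(\sqrt\tau\,G_t)+I(U;U+\sqrt\tau\,G_t).
\]
After centering, the two semicontinuity properties therefore give
\[
\lim_{\eta\to0}h\big(\sqrt{1-\tau}\,Z^\eta_t+\sqrt\tau\,G_t\big)=h\big(\sqrt{1-\tau}\,X_t+\sqrt\tau\,G_t\big).
\]
The right side is at least $h(X_t)+\frac12\log(1-\tau)$. By upper semicontinuity again, it tends to $h(X_t)\in[-\infty,\infty)$ as $\tau\to0$. All the variables involved have variance $t$, and pointwise limits preserve convexity. Hence $D(X_t)-C(t)$ is convex. As $C$ is strictly convex, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:Yu}}
\begin{proof}
\noindent{\bf Order two.} Embed the law in a L\'evy process $(X_t)$. Then $D_n=D(X_n)$, which is finite because $h(X_n)\geq h(X_1)$. So (i) follows from Theorem \ref{thm:levy}.

\smallskip

\noindent{\bf Order three.} In this step $H$ denotes Shannon entropy. Let $q$ be an odd prime. By a construction of Erd\H{o}s and Tur\'an \cite{ET}, there is a set of $q$ integers in $[1,2q^2]$ in which the sum of two elements determines the unordered pair. Let $J_1,J_2,\dots$ be independent and uniform on this set. Then $H(J_1)=\log q$, while for $k\geq2$
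\begin{equation}\label{ineq:sidon}
2\log q-\log2\leq H(J_1+J_2)\leq H(J_1+\dots+J_k)\leq2\log q+\log(2k).
\end{equation}
Let $(\Pi_t)$ be an independent Poisson process of rate $\gamma=1/(N+3)$, and put
\[
Y_t=J_1+\dots+J_{\Pi_t},\qquad X_t=Y_t+G_t.
\]
Then $X_1$ is nonnegative and infinitely divisible, with all moments finite and $D(X_1)<\infty$. Below, $O(1)$ is uniform in $q$ and in $t\in\{1,\dots,N+3\}$.

Since $0\leq H(Y_t)-H(Y_t|\Pi_t)\leq H(\Pi_t)$, it follows from \eqref{ineq:sidon} that
\[
H(Y_t)=M(t)\log q+O(1),\qquad M(t)=\E\min(\Pi_t,2)=2-(2+\gamma t)e^{-\gamma t}.
\]
Next, $Y_t=\lfloor X_t\rfloor-\lfloor G_t\rfloor$, so $0\leq H(Y_t|X_t)\leq H(\lfloor G_t\rfloor)=O(1)$. Therefore
\[
h(X_t)=h(G_t)+H(Y_t)-H(Y_t|X_t)=M(t)\log q+O(1).
\]
The constant $\frac12\log\Var X_1$ cancels in differences of $D_n$, which leaves
\[
\Delta^3D_n=-\Delta^3M(n)\log q+O(1),\qquad1\leq n\leq N.
\]
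Finally, $M'''(t)=-\gamma^3(1-\gamma t)e^{-\gamma t}<0$ for $t<N+3$, so $\Delta^3M(n)<0$ for $n\leq N$. For large $q$ we get $\Delta^3D_n>0$ for all these $n$, which is (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:thin}}
\begin{proof}
\noindent{\bf Reduction.} If $W$ has law $p$ on $\{0,1,2,\dots\}$ and mean $\Lambda$, then
\begin{equation}\label{id:D}
D(p\,\|\,\mathrm{Po}(\Lambda))=\sum_sp(s)\log p(s)+\E\log W!-\Lambda\log\Lambda+\Lambda.
\end{equation}
Restrict the L\'evy measure of $f$ to $\{1,\dots,K\}$ and let $K\to\infty$. For fixed $t$, the resulting thinned variables can be coupled so that they increase to $W\sim T_{1/t}(f^{*t})$ with independent increments. Their means and the terms $\E\log W!$ converge by monotone convergence. Their entropies are at most that of $W$, which is finite, and converge to it by Fatou's lemma. So we may assume that the L\'evy measure has finite support, with largest point $K$.

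For $0<\al<1$ and $t>0$, let $p=T_\al(f^{*t})$, $\Lambda=\al t\lambda$ and $F(\al,t)=D(p\,\|\,\mathrm{Po}(\Lambda))$. The law $p$ is compound Poisson. Its L\'evy measure $\mu$ is proportional to $t$, smooth in $\al$, and positive exactly on $\{1,\dots,K\}$. Explicitly,
\[
p(s)=e^{-|\mu|}\sum_{k_1+2k_2+\dots+Kk_K=s}\ \prod_{z=1}^K\frac{\mu(z)^{k_z}}{k_z!}.
\]
Locally uniformly in $(\al,t)$, therefore, $p(s)$ decays exponentially, $\log p(s)=O((1+s)^2)$, and the derivatives of $p(s)$ of order at most two are $O((1+s)^2p(s))$. So $F$ is $C^2$ and may be differentiated term by term. The exponential decay is uniform up to $\al=1$, so $d$ is continuous at $t=1$ by dominated convergence in \eqref{id:D}. It remains to prove that, for $t>1$ and $\al=1/t$,
\begin{equation}\label{id:three}
t^2d''(t)=t^2F_{tt}+2\al(F_\al-tF_{\al t})+\al^2F_{\al\al}\geq0.
\end{equation}

\smallskip

\noindent{\bf The derivatives.} We set $p(s)=0$ for $s<0$. Generating functions give the standard identities
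\begin{gather*}
t\,\partial_tp(s)=\sum_z\mu(z)\big(p(s-z)-p(s)\big),\qquad sp(s)=\sum_zz\mu(z)p(s-z),\\
\al\,\partial_\al p(s)=sp(s)-(s+1)p(s+1).
\end{gather*}
Given the total $s$, the intensities of jumps and of ordered pairs of distinct jumps are
\[
\rho_s(z)=\frac{\mu(z)p(s-z)}{p(s)},\qquad\sigma_s(z,w)=\frac{\mu(z)\mu(w)p(s-z-w)}{p(s)},
\]
and they satisfy
\begin{equation}\label{id:sums}
\sum_zz\rho_s(z)=s,\qquad\sum_zz\,\sigma_s(z,w)=(s-w)\rho_s(w).
\end{equation}
For $1\leq z,w\leq s$, let $g_s(z,w)$ be the probability that independent uniform subsets of $\{1,\dots,s\}$ of sizes $z$ and $w$ are disjoint. Thus
\[
g_s(z,w)=\frac{(s-z)!\,(s-w)!}{s!\,(s-z-w)!}\quad\text{if }z+w\leq s,
\]
and $g_s(z,w)=0$ otherwise. With $u(s)=\log(s!\,p(s))$, formula \eqref{id:D} gives
\[
t^2F_{tt}=\sum_s\frac{(t\,\partial_tp(s))^2}{p(s)}+\sum_st^2\partial_t^2p(s)\,u(s)-\Lambda.
\]
The first sum is $\sum_sp(s)(|\rho_s|-|\mu|)^2=\sum_sp(s)(|\rho_s|^2-|\sigma_s|)$, since $|\rho_s|$ and $|\sigma_s|$ have means $|\mu|$ and $|\mu|^2$ under $p$. After shifting the index, the second sum is
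\[
\sum_sp(s)\sum_{z+w\leq s}\sigma_s(z,w)\big(u(s)-u(s-z)-u(s-w)+u(s-z-w)\big).
\]
Hence $t^2F_{tt}=\sum_sp(s)A_s$, where
\[
A_s=\K(\sigma_s\,\|\,\rho_s\otimes\rho_s)+\sum_{z+w\leq s}\sigma_s(z,w)\log\frac1{g_s(z,w)}-s.
\]

For the derivative in $\al$ we follow Yu \cite[Section III]{Yu2}. Let $p^*(s)=(s+1)p(s+1)/\Lambda$. Summation by parts gives
\[
\al F_\al=\sum_{s\geq1}sp(s)\big(u(s)-u(s-1)\big)-\Lambda\log\Lambda=\Lambda\,D(p^*\|p).
\]
The map $p\mapsto p^*$ commutes with thinning. By data processing, $F_\al=t\lambda D(p^*\|p)$ is nondecreasing in $\al$, that is, $F_{\al\al}\geq0$.

The law $p^*$ is the convolution of $p$ with a law that does not depend on $t$, so it obeys the same equation in $t$ as $p$. Consequently
\[
-t\,\partial_tD(p^*\|p)=\sum_xp^*(x)\,\K(\rho_x^*\,\|\,\rho_x),\qquad\rho^*_x(w)=\frac{\mu(w)p^*(x-w)}{p^*(x)}.
\]
Since $\al(F_\al-tF_{\al t})=-\Lambda t\,\partial_tD(p^*\|p)$, we obtain $\al(F_\al-tF_{\al t})=\sum_{s\geq1}p(s)C_s$, where
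\[
C_s=s\,\K(\rho^*_{s-1}\,\|\,\rho_{s-1}),\qquad\rho^*_{s-1}(w)=(1-w/s)\rho_s(w).
\]
By \eqref{id:sums} we have $A_0=A_1=C_1=0$. Thus \eqref{id:three} will follow once we show that $A_s+2C_s\geq0$ for each $s\geq2$.

\smallskip

\noindent{\bf The inequality at a fixed total.} Fix $s\geq2$ and drop it from the notation. Let $\ell(w)=-\log(1-w/s)$ for $w<s$, and define the nonnegative numbers
\[
r=\frac1s\sum_ww(w-1)\rho(w),\qquad B=\sum_{w<s}(s-w)\Big(\ell(w)-\frac ws\Big)\rho(w).
\]
From \eqref{id:sums} we get
\begin{equation}\label{id:moments}
\sum_ww^2\rho(w)=s(1+r),\qquad\sum_{z,w}zw\,\sigma(z,w)=\sum_ww(s-w)\rho(w)=s(s-1-r).
\end{equation}
In particular $r\leq s-1$. We need three estimates.

First let $0\leq v\leq1$, and apply \eqref{ineq:DV} on $\{1,\dots,s-1\}$ with $\psi(w)=\log(1-vw/s)$. The power series of the logarithm shows that $-\psi(w)\leq vw/s+v^2(\ell(w)-w/s)$. Since $\sum_ww\rho_{s-1}(w)=s-1$, we find
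\begin{equation}\label{ineq:C}
C\geq-v(s-1-r)-v^2B+v(s-1)=vr-v^2B.
\end{equation}

Second, Bonferroni's inequality gives
\[
1-g(z,w)\geq\frac{zw}s-\frac{z(z-1)w(w-1)}{2s(s-1)},
\]
and therefore
\begin{equation}\label{ineq:A1}
A=\K\big(\sigma\,\|\,g\cdot(\rho\otimes\rho)\big)+\sum_{z,w}(1-g(z,w))\rho(z)\rho(w)-s\geq-\frac{s\,r^2}{2(s-1)}.
\end{equation}

Third, we repeat the argument of Theorem \ref{thm:main}. Put $Q=s(1+r)$ and take $\psi(z,w)=-zw/Q$ in \eqref{ineq:DV}. By \eqref{id:sums}, \eqref{id:moments} and $\p\geq0$,
\[
\K(\sigma\,\|\,\rho\otimes\rho)\geq-\frac{s^2-Q}Q+\frac{s^2}Q-\frac12=\frac12.
\]
The sequence $e_k=\log\frac{s-k}{s-k-1}$, $0\leq k\leq s-2$, is convex, so $e_{i+j}\geq e_i+e_j-e_0$. For $z+w\leq s$ this gives
\[
\log\frac1{g(z,w)}=\sum_{i=0}^{z-1}\sum_{j=0}^{w-1}e_{i+j}\geq w\ell(z)+z\ell(w)-zw\ell(1).
\]
Sum against $\sigma$, using \eqref{id:sums}, \eqref{id:moments} and $s\ell(1)\leq1+\frac1{2(s-1)}$. The result is
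\[
\sum_{z+w\leq s}\sigma(z,w)\log\frac1{g(z,w)}\geq2(s-1-r+B)-s\ell(1)(s-1-r)\geq s-1-r+2B-\frac12.
\]
Adding the two contributions to $A$, we arrive at
\begin{equation}\label{ineq:A2}
A\geq2B-1-r.
\end{equation}

Now \eqref{ineq:A2} and \eqref{ineq:C}, with $v=1$ and with $v=\frac12$, give
\[
A+2C\geq\max\big(r-1,\ \tfrac32B-1\big).
\]
So we may assume that $r<1$ and $B<\frac23$, and in this range we use \eqref{ineq:A1}. If $s\geq3$, then $A\geq-\frac34r^2$, while $v=\frac34r$ gives
\[
2C\geq\tfrac32r^2-\tfrac98Br^2\geq\tfrac34r^2.
\]
If $s=2$, then $A\geq-r^2$, and $B=(\log2-\frac12)\rho(1)<\frac12$ because $\rho(1)\leq2$. Taking $v=r$ gives $2C\geq r^2$. In every case $A+2C\geq0$, as required.
\end{proof}

\end{document}
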